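\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\svskip}{\vspace{3mm}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\SO}{{\mathcal O}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\lkd}{\ol{\kappa}}
\newcommand{\orb}{\chi_{\rm orb}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\divi}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\begin{document}
\title[Singular points of homology planes]
{A singular point of a homology plane of general type is cyclic: a short proof}
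\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gurjar, Koras, Miyanishi and Russell proved that a singular homology plane whose smooth locus is of general type has only one singular point, and that this point is a cyclic quotient singularity. We give a short proof, in which the possible boundary graphs do not have to be classified.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction.}

By a {\em homology plane} we mean a normal complex affine surface with the integral homology of a point. No condition is imposed on its singularities. When the smooth locus has logarithmic Kodaira dimension $\lkd=2$, the Bogomolov--Miyaoka--Yau (BMY) inequality leaves room for only one singular point, of the form $\C^2/\Gamma$; see \cite[Lemma 3.2]{GKMR1} and \cite[Proposition 1.3]{Pa}. Gurjar, Koras, Miyanishi and Russell \cite{GKMR2} went on to show that $\Gamma$ is cyclic.
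\svskip

Our purpose is to give a short proof of their theorem.
\svskip

\noindent
\textbf{Theorem 1.\ } {\em A homology plane $S'$ with $\lkd(S'\setminus\Sing S')=2$ is either smooth or has exactly one singular point, which is a cyclic quotient singularity.}
\svskip

For completeness we also derive their application to automorphisms.
\svskip

\noindent
\textbf{Theorem 2.\ } {\em Suppose that $V$ is a smooth homology plane, that $\lkd(V)=2$ and that $G=\Aut(V)$ is nontrivial.
\begin{enumerate}
\item[{\rm (1)}] $G$ fixes a point $p$ and acts freely away from it.
\item[{\rm (2)}] $G$ is finite and cyclic, and its action on $T_pV$ identifies it with a small subgroup of $\GL(2,\C)$.
\item[{\rm (3)}] The image $q$ of $p$ is the only singular point of $V/G$, and its local fundamental group is $G$. When $V$ is simply connected, $G$ is also the fundamental group of $(V/G)\setminus\{q\}$.
\end{enumerate}}
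\svskip

The only earlier proofs of Theorem 1 known to us are the two in \cite{GKMR2}. They share a long case analysis showing that the boundary of a counterexample is star-shaped. It uses the rationality of homology planes, the classification of boundaries of open surfaces with $\lkd=0$, and the Miyanishi--Tsunoda theorem on Platonic fibrations. One proof then ends with tables of weighted graphs, the other with $\C^*$-actions and plumbed $4$-manifolds. None of these steps or tools is needed here.

Suppose that $\Gamma$ is not cyclic. On the log canonical model $(X,D)$ of $S'$ we write the ample class $K+D$ as a combination $P=\sum p_iD_i$ of boundary components. The main point is that {\em every $p_i$ is positive} (Proposition \ref{positive}). Otherwise some tip of $D$ has a coefficient $\le 0$, and adding this tip to $S'$ gives an {\em affine} surface of orbifold Euler characteristic at most $\frac18-\frac16<0$. Such a surface is affine ruled, so it cannot contain a non-cyclic quotient singularity. Positivity of the $p_i$ gives a holomorphic $2$-form on the completed canonical cover of $S'$. But the BMY inequality bounds the log canonical volume of this cover by $\frac12$, and its Euler characteristic is then too small for such a form to exist.

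Three ideas are taken from \cite{GKMR2}: the use of the bound $P^2\le 3/|\Gamma|$, the application of the BMY inequality after a boundary component has been added to the surface (\S 2 there), and the passage to a cover with trivial canonical class (\S 6 there, with the maximal abelian cover). The signs of the coefficients of a canonical divisor supported at infinity were already studied by Gurjar and Shastri \cite{GS}. What is new is the choice of the added component by the sign of its coefficient, which makes the larger surface affine and removes the case analysis, together with the short ending in Section \ref{proof1}. Sections \ref{prelim} and \ref{boundary} are essentially known material. We quote only general results on surfaces and prove everything that concerns homology planes.

\section{Preliminaries}\label{prelim}

All varieties are complex, and $\chi$ is the topological Euler characteristic. Our reference for singularities and minimal models is \cite{KM}. A {\em tip} of a tree of curves is a component meeting exactly one other component. The boundary of an affine open subset of a normal projective surface is connected and supports a divisor of positive self-intersection \cite[Chapter II]{H}.

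A finite subgroup of $\GL(2,\C)$ is {\em small} if it contains no pseudo-reflection. A point $x$ of a normal surface is a {\em quotient point} if its analytic germ is that of $\C^2/G_x$ at the origin, for a small group $G_x$, possibly trivial. These are exactly the log terminal points. They are rational and $\Q$-factorial, and the exceptional divisor of any resolution is a simple normal crossing (SNC) tree of rational curves. If $G_x$ is not cyclic, the exceptional divisor of the minimal resolution is a {\em fork}: a central curve with three chains attached, all self-intersections being $\le-2$. See \cite{B} and \cite[Chapter 4]{KM}. A surface with quotient singularities satisfies Poincar\'e duality over $\Q$ and has the same first Betti number as its resolutions.

We set $1/|G_x|=0$ when $x$ is not a quotient point. For a locally closed subset $Z$ of a normal surface put
\[
\orb(Z)=\chi(Z)-\sum_{x\in Z}\Bigl(1-\frac1{|G_x|}\Bigr),
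\]
where $G_x$ refers to the ambient surface. This number is additive in $Z$.

In this paper a {\em pair} $(X,D)$ consists of a projective surface $X$ with quotient singularities and a reduced divisor $D$ such that $K+D$ is log canonical. We need three standard results on pairs. The first is the minimal model program; it follows from \cite[Theorem 3.7]{KM} applied to $(X,(1-\epsilon)D)$.

\begin{lem}\label{mmp}
Let $(X,D)$ be a pair.
\begin{enumerate}
\item[{\rm (a)}] An irreducible curve $C$ with $C^2<0$ and $(K+D)\cdot C<0$ has a contraction $f:X\to X'$, and $(X',f_*D)$ is a pair.
\item[{\rm (b)}] If there is no such curve, then $K+D$ is nef, or $X$ has Picard number $1$ and $-(K+D)$ is ample, or $X$ has a $\BP^1$-fibration whose general fiber $F$ satisfies $D\cdot F\le1$.
\end{enumerate}
\end{lem}

The second is the adjunction formula; see \cite[Theorem 4.15]{KM} and \cite[Chapter 16]{K}.

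\begin{lem}\label{adj}
Let $(X,D)$ be a pair. The singular points of the curve $D$ are nodes. Let $C$ be a component of $D$ of geometric genus $g$, and let $\nu$ be the number of branches of $C$ through nodes of $D$. Then
\[
(K+D)\cdot C=2g-2+\nu+\sum_x\delta_x,
\]
where $x$ runs over the singular points of $X$ on $C\setminus\Sing D$. For each such $x$, either $\delta_x=1-1/|G_x|$, or $\delta_x=1$ and $|G_x|\ge4$. In particular $\frac12\le\delta_x\le1$.
\end{lem}

The third is the BMY inequality.

\begin{lem}\label{bmy}
Let $(X,D)$ be a pair.
\begin{enumerate}
\item[{\rm (a)}] If $K+D$ is nef, then $0\le (K+D)^2\le3\,\orb(X\setminus D)$.
\item[{\rm (b)}] If $X$ has Picard number $1$ and $-(K+D)$ is ample, then $\orb(X\setminus D)\ge0$.
\end{enumerate}
\end{lem}

For (a) see \cite[Chapter 10]{K}; by abundance it is also a case of \cite[Theorem 0.1]{L}. Part (b) goes back to Keel and McKernan \cite[\S 9]{KeM}, and we recall why it holds. The orbifold vector bundle $\Omega^1_X(\log D)$ has $c_1=K+D$ and $c_2=\orb(X\setminus D)$. If it is semistable, then $4c_2\ge c_1^2>0$ by Bogomolov's inequality \cite[Chapter 10]{K}. If not, it has a saturated rank one subsheaf $M\equiv t(K+D)$ with $t<\frac12$. By Bogomolov--Sommese vanishing \cite[Theorem 4.11]{L}, $M$ is not ample. So $t\ge0$ and $c_2\ge M\cdot(c_1-M)=t(1-t)c_1^2\ge0$.
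\svskip

Next we describe what a contraction removes from the open part.

\begin{lem}\label{line}
Let $(X,D)$ be a pair and let $C\not\subset D$ be an irreducible curve meeting $D$, with $C^2<0$ and $(K+D)\cdot C\le0$. Then $C\setminus D\simeq\A^1$. If $(K+D)\cdot C<0$, then at most one singular point of $X$ lies on $C\setminus D$, and hence $\orb(C\setminus D)>0$.
\end{lem}

\begin{proof}
We have $K\cdot C<0$, so Lemma \ref{mmp} for the pair $(X,0)$ gives a contraction $f:X\to X'$ of $C$ to a quotient point. Both $-K$ and $-D-K$ are $f$-nef, and $f$ is birational. Kawamata--Viehweg vanishing \cite[1-2-5, 1-2-6]{KMM} therefore gives
\[
R^1f_*\SO_X=0,\qquad R^1f_*\SO_X(-D)=0.
\]
By the first equality $H^1(C,\SO_C)=0$, so $C\simeq\BP^1$. By the second, $\SO_{X'}\to f_*\SO_D$ is surjective, so $C\cap D$ is a single point. Thus $C\setminus D\simeq\A^1$.

Now let $(K+D)\cdot C<0$. The proper transform $\wt C$ on the minimal resolution $\wt X$ has $\wt C^2<0$ and $K_{\wt X}\cdot\wt C\le K\cdot C<0$. So it is a $(-1)$-curve, and $D\cdot C<-K\cdot C\le1$. It follows that $X$ is singular at $C\cap D$. If $C$ contained two more singular points of $X$, then blowing down $\wt C$ would give a resolution of $f(C)$ with three exceptional curves through one point. This contradicts the SNC property.
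\end{proof}

The next lemma is a case of a theorem of Miyanishi \cite{Mi1}. Its proof uses only that a fiber of a $\BP^1$-fibration on a smooth projective surface is an SNC tree, and can be blown down to any given component of multiplicity $1$ \cite[Chapter 1, Lemma 2.11.2]{Mi2}.

\begin{lem}\label{ruled}
Let $(X,D)$ be a pair with $Y=X\setminus D$ affine. If $X$ has a $\BP^1$-fibration whose general fiber $F$ satisfies $D\cdot F\le1$, then $G_y$ is cyclic for all $y\in Y$.
\end{lem}

\begin{proof}
Replace $X$ by its minimal resolution and $D$ by its reduced preimage. As $Y$ contains no complete curve, $D\cdot F=1$. So $D$ consists of a section $H$ and components of fibers. Suppose that a point of $Y$ is resolved by a fork $R$ with central curve $R_0$, and let $F_0$ be the fiber containing $R$. Then $R$ and $D$ are disjoint connected parts of the tree $F_0\cup D$. A component of $F_0$ which meets $R$ without lying in $R$ is not exceptional, so it meets $D$. In a tree there is at most one such component, and it meets $R$ only once. Hence two of the three chains of $R$ meet the rest of $F_0$ only in $R_0$.

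Blow $F_0$ down to the component meeting $H$, which is not in $R$. The two chains contain no $(-1)$-curve, so they are untouched until $R_0$ is contracted. At that moment $R_0$ meets both chains and, the fiber being connected, a third component. Its contraction gives a fiber with three components through one point, which is impossible.
\end{proof}

We can now prove the inequalities on which the paper rests. Arguments of this type appear in \cite{MT, GM, GP}.

\begin{prop}\label{euler}
Let $Y$ be a normal affine surface.
\begin{enumerate}
\item[{\rm (a)}] If $\lkd(Y\setminus\Sing Y)=2$, then $\orb(Y)>0$.
\item[{\rm (b)}] If $Y$ has only quotient singularities and one of them is not cyclic, then $\orb(Y)\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
Complete $Y$ by an SNC divisor $D$ lying in the smooth locus of the completion. Resolve the non-quotient points of $Y$, and only these, with SNC exceptional divisor $E$. We obtain a pair $(X_0,B_0)$ with $B_0=D+E$ and $\orb(X_0\setminus B_0)=\orb(Y)$. Apply Lemma \ref{mmp}~(a) as long as possible:
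\[
(X_0,B_0)\to(X_1,B_1)\to\dots\to(X_n,B_n).
\]
Let $C_i\subset X_i$ be the contracted curves.

We claim that the image $x\in X_{i+1}$ of $C_i$ lies on $B_{i+1}$. Suppose not, and let $\Phi\subset X_0$ be the fiber over $x$, a connected curve. The image in $X_{i+1}$ of a connected component of $B_0$ is either a point or a subset of $B_{i+1}$. The image of $D$ is not a point, since $D$ is not negative definite. So $\Phi$ misses $D$, and $\Phi\subset E$ because $Y$ is affine. The connected component of $E$ containing $\Phi$ must then map to $x$, so it equals $\Phi$. Thus the germ of $X_{i+1}$ at $x$ is that of a non-quotient point of $Y$. This is impossible for a pair, and the claim follows.

Consequently $X_{i+1}\setminus B_{i+1}\simeq X_i\setminus(B_i\cup C_i)$, and $C_i$ either lies in $B_i$ or satisfies the assumptions of Lemma \ref{line}. Therefore
\begin{equation}\label{mono}
\orb(X_n\setminus B_n)\le\orb(Y).
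\end{equation}

In case (a), $K+B_n$ is big, being the direct image of the log canonical divisor of an SNC completion of $Y\setminus\Sing Y$. By Lemma \ref{mmp}~(b) it is nef. So $(K+B_n)^2>0$, and Lemma \ref{bmy}~(a) and (\ref{mono}) give $\orb(Y)>0$.

In case (b) we have $E=0$. If $\orb(Y)<0$, then (\ref{mono}) and Lemma \ref{bmy} exclude the first two alternatives of Lemma \ref{mmp}~(b). The fibration in the third pulls back to a $\BP^1$-fibration of $X_0$ with $D\cdot F\le1$, contrary to Lemma \ref{ruled}.
\end{proof}

Finally, we need two bounds for finite groups. They can be read off from the list in \cite{B}, but a direct proof is short.

\begin{lem}\label{group}
Let $\Gamma\subset\GL(2,\C)$ be small and not cyclic, and put $\Gamma_0=\Gamma\cap\SL(2,\C)$. Then $|\Gamma|\ge8$ and $|\Gamma_0|\ge6$.
\end{lem}

\begin{proof}
A small diagonal group embeds in $\C^*$ by its first entry, so $\Gamma$ is not abelian. The only possible involution in $\Gamma$ is $-I$. So $\Gamma$ is not the symmetric group on three letters, and $|\Gamma|\ge8$.

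Suppose that $|\Gamma_0|\le5$. Then $\Gamma_0$ is abelian, hence cyclic, and we may take it to be diagonal. It is not central, because $\Gamma/\Gamma_0$ is cyclic. So $|\Gamma_0|\ge3$ and some $g\in\Gamma$ interchanges the two axes. After passing to an odd power, the order of $g$ is a power of $2$. The eigenvalues of $g$ are of the form $\pm\lambda$, so $g^2=\lambda^2I$ and $\det g=-\lambda^2$. Here $\lambda^2\ne1$ since $\Gamma$ is small, and $\lambda^2\ne-1$ since $g\notin\Gamma_0$. Hence some power of $g$ equals $iI$. Then $-I\in\Gamma_0$, so $|\Gamma_0|=4$. But now $\Gamma$ contains the reflection $i\diag(i,-i)=\diag(-1,1)$, a contradiction.
\end{proof}

\section{Determination of the log canonical model}\label{boundary}

Let $S'$ satisfy the assumptions of Theorem 1, and put $S_0=S'\setminus\Sing S'$. We begin with two known consequences of the BMY inequality; for the second compare \cite{MT, GM}.

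\begin{lem}\label{one}
\begin{enumerate}
\item[{\rm (a)}] $S'$ has at most one singular point, and this is a quotient point.
\item[{\rm (b)}] No closed curve in $S'$ is isomorphic to $\A^1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $\chi(S')=1$, Proposition \ref{euler}~(a) gives $\sum_{x\in S'}(1-1/|G_x|)<1$. A singular point contributes at least $\frac12$ to this sum, and a non-quotient point contributes $1$.

(b) Such a curve $L$ is $\Q$-Cartier by (a), so $S'\setminus L$ is affine. Its smooth locus is open in $S_0$ and therefore has $\lkd=2$. But $\orb(S'\setminus L)\le\chi(S'\setminus L)=0$, contrary to Proposition \ref{euler}~(a).
\end{proof}

It follows that $S'$ is the open part of its log canonical model.

\begin{lem}\label{model}
There is a pair $(X,D)$ with $X\setminus D=S'$ and $K+D$ ample.
\end{lem}

\begin{proof}
An SNC completion of $S'$ is a pair with open part $S'$ and with $K+D$ big. Among all pairs with these two properties choose $(X,D)$ of least Picard number. By Nakai's criterion it is enough to show that the big divisor $K+D$ is positive on every irreducible curve $C$.

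Suppose that $(K+D)\cdot C\le0$. Then $C^2<0$ by bigness. Since $S'$ is affine, $C$ meets $D$, and Lemmas \ref{line} and \ref{one}~(b) force $C\subset D$. As $D$ is connected and not negative definite, $(D-C)\cdot C>0$, and so $(K+C)\cdot C<0$. Lemma \ref{mmp}, applied to $(X,C)$, gives a contraction $f:X\to X'$ of $C$ to a quotient point lying on $D'=f_*D$. We have $K_X+D=f^*(K_{X'}+D')+aC$ with $a\ge0$, so $(X',D')$ is log canonical. It has the same two properties and smaller Picard number, a contradiction.
\end{proof}

We fix this pair. The next lemma contains all that we need to know about its topology.

\begin{lem}\label{top}
$D$ is a tree of smooth rational curves, and every Cartier divisor on $S'$ is principal.
\end{lem}

\begin{proof}
By duality $H^i(X,D;\Q)\simeq H_{4-i}(S';\Q)=0$ for $i\le3$. The cohomology sequence of $(X,D)$ gives $b_3(X)=0$, hence $b_1(X)=0$, and then $b_1(D)=0$. Since $D$ is a connected nodal curve, the first assertion follows.

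The minimal resolution $\wt X$ has $b_1=0$, so $c_1:\Pic\wt X\to H^2(\wt X;\Z)$ is injective. Let $A$ be a Cartier divisor on $S'$, and let $\wt A$ be the closure of $A|_{S_0}$ in $\wt X$. Since $H^2(S';\Z)=0$, the class $c_1(\wt A)$ vanishes on $S_0$. So it is an integral combination of the classes of curves in $\wt X\setminus S_0$, and $\wt A$ is linearly equivalent to that combination. Hence $A$ is principal on $S_0$, and therefore on $S'$.
\end{proof}

\section{Determination of the signs of the coefficients of $P$}

In this section and the next we suppose that Theorem 1 fails for $S'$.

\begin{setup}\label{setup}
{\rm By Lemma \ref{one}, $S'$ has a single singular point $q$. It is a quotient point, and $\Gamma=G_q$ is not cyclic. Thus $\chi(S_0)=0$ and $\orb(S')=1/|\Gamma|$. Put $\Gamma_0=\Gamma\cap\SL(2,\C)$ and $m=[\Gamma:\Gamma_0]$.

The form $(dx\wedge dy)^{\otimes m}$ is $\Gamma$-invariant, so $mK_{S'}$ is Cartier. By Lemma \ref{top}, $\SO(mK_{S'})$ has a global generator $\sigma$. We regard $\sigma$ as a rational $m$-canonical form on $X$ and put
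\[
P=\frac1m\divi(\sigma)+D=\sum p_iD_i,
\]
where the $D_i$ are the components of $D$. Then $P\sim_\Q K+D$ is ample.}
\end{setup}

The following result is the central step of the proof.

\begin{prop}\label{positive}
We have $p_i>0$ for every $i$.
\end{prop}

\begin{proof}
Write $P=P_+-P_-$, with $P_+$ and $P_-$ effective and without common components. For every irreducible curve $C\not\subset\Supp P_-$ we have
\begin{equation}\label{plus}
P_+\cdot C\ge P\cdot C>0.
\end{equation}
So $P_+\ne0$, and each connected component of $P_+$ has positive self-intersection. By the Hodge index theorem $\Supp P_+$ is connected. Suppose that it is not all of $D$. A proper nonempty subtree of a tree omits a tip, so $D$ has a tip $D_0$ with $p_0\le0$. Put
\[
\Delta=D-D_0,\qquad L=D_0\setminus\Delta\simeq\A^1,\qquad Y=X\setminus\Delta=S'\sqcup L.
\]

We first show that $Y$ is affine, by a device of Fujita \cite[2.4]{F}. By (\ref{plus}), the effective divisor $P_+$ is positive on each of its own components. This property persists when we add a small positive multiple of a new curve meeting the support. Since $\Delta$ is connected and contains $\Supp P_+$, we reach in this way an effective $\Q$-divisor $A$ with support $\Delta$ which is positive on each component of $\Delta$. Every other irreducible curve meets $\Delta$: this is clear for $D_0$, and follows from (\ref{plus}) for curves not in $D$. So $A$ is ample and $Y$ is affine.

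Next we estimate $\orb(L)$. Lemma \ref{adj} gives
\[
0<P\cdot D_0=-1+\sum_{x\in L\cap\Sing X}\delta_x .
\]
Hence $L$ contains at least two singular points of $X$, and if it contains exactly two, their groups are not both of order $2$. In either case $\sum_{x\in L}(1-1/|G_x|)\ge\frac12+\frac23$, that is, $\orb(L)\le-\frac16$. By Lemma \ref{group},
\[
\orb(Y)=\frac1{|\Gamma|}+\orb(L)\le\frac18-\frac16<0.
\]
Since $Y$ contains the non-cyclic point $q$, this contradicts Proposition \ref{euler}~(b).
\end{proof}

\section{Proof of Theorem 1}\label{proof1}

We keep Setup \ref{setup} and pass to the canonical cover of $S'$.

\begin{lem}\label{cover}
There is a pair $(\ol T,B)$, with $B$ having components $B_j$, such that
\begin{enumerate}
\item[{\rm (a)}] $T=\ol T\setminus B$ is affine and $\chi(T)=1$;
\item[{\rm (b)}] $K_{\ol T}+B$ is ample and $(K_{\ol T}+B)^2\le\frac12$;
\item[{\rm (c)}] $K_{\ol T}+B\sim\sum c_jB_j$, where every $c_j$ is a positive integer.
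\end{enumerate}
\end{lem}

\begin{proof}
The $m$-th roots of $\sigma$ in the canonical bundle of $S_0$ form an \'etale cover $T_0\to S_0$ of degree $m$. It carries a $2$-form $\omega$ whose $m$-th power is the pullback of $\sigma$. Near $q$ the form $\sigma$ is a unit times $(dx\wedge dy)^{\otimes m}$. So over a punctured neighborhood of $q$ the cover is the connected one given by $\Gamma_0=\ker(\det)\subset\Gamma$. In particular $T_0$ is connected. Let $\pi:\ol T\to X$ be the normalization of $X$ in the function field of $T_0$, and let $B$ be the reduced preimage of $D$. Then $T=\pi^{-1}(S')$ is affine and has a single point over $q$. Hence $\chi(T)=m\chi(S_0)+1=1$.

All ramification curves of $\pi$ lie in $B$, so $K_{\ol T}+B=\pi^*(K_X+D)$. More precisely,
\[
\divi(\omega)+B=\pi^*P .
\]
The left side is an integral divisor, and Proposition \ref{positive} gives (c). By \cite[Proposition 5.20]{KM}, $(\ol T,B)$ is log canonical and $(\ol T,B-\epsilon\pi^*D)$ is Kawamata log terminal for small $\epsilon>0$. So $\ol T$ has quotient singularities and $(\ol T,B)$ is a pair. Finally $\pi^*P$ is ample, and Lemmas \ref{bmy}~(a) and \ref{group} give
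\[
(\pi^*P)^2=mP^2\le\frac{3m}{|\Gamma|}=\frac3{|\Gamma_0|}\le\frac12 .\qedhere
\]
\end{proof}

It remains to see that these three properties are incompatible.

\begin{lem}\label{none}
No pair $(\ol T,B)$ satisfies {\rm (a)}, {\rm (b)} and {\rm (c)}.
\end{lem}

\begin{proof}
Let $Z\to\ol T$ be the minimal resolution. Since $T$ is affine, $B$ is connected and $H^1(\ol T,B;\Q)\simeq H_3(T;\Q)=0$. Hence $b_1(Z)=b_1(\ol T)\le b_1(B)$. We claim that
\begin{equation}\label{small}
b_1(Z)=0\quad\text{and}\quad\chi(B)\le3 .
\end{equation}

Let $g_j,\nu_j$ be the numbers attached to $B_j$ in Lemma \ref{adj}. If $2g_j+\nu_j\le1$ for all $j$, then $B$ is a smooth rational curve or the union of two such curves meeting once, and (\ref{small}) follows.

Suppose that $2g_j+\nu_j\ge2$ for some $j$. By Lemma \ref{adj} the positive number $(K_{\ol T}+B)\cdot B_j$ is then at least $\frac12$, and it is at least $1$ if $2g_j+\nu_j\ge3$. On the other hand,
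\[
\sum_i c_i\,(K_{\ol T}+B)\cdot B_i=(K_{\ol T}+B)^2\le\frac12,
\]
and all terms of the sum are positive. So $B=B_j$, $c_j=1$ and $2g_j+\nu_j=2$. Thus $B$ is an elliptic curve or a rational curve with one node, whence $\chi(B)\le1$ and $b_1(Z)\le2$. Moreover $K_{\ol T}\sim0$ by (c). So $\ol T$ has only rational double points and $K_Z\sim0$, which means that $Z$ is a K3 surface or an abelian surface. An abelian surface has $b_1=4$. So $Z$ is a K3 surface, and (\ref{small}) holds again.

By (a) and (\ref{small}) we have $\chi(\ol T)=1+\chi(B)\le4$. However, $K_{\ol T}\sim\sum(c_j-1)B_j$ is effective and $\ol T$ has rational singularities, so $p_g(Z)\ge1$. If $Z\to\ol T$ has $k$ exceptional curves, then $h^{1,1}(Z)\ge k+1$. Since $b_1(Z)=0$, we obtain
\[
\chi(\ol T)=\chi(Z)-k=2+2p_g(Z)+h^{1,1}(Z)-k\ge5,
\]
a contradiction.
\end{proof}

Lemmas \ref{cover} and \ref{none} show that the situation of Setup \ref{setup} does not occur. This proves Theorem 1. \hfill$\Box$

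\section{Proof of Theorem 2}

We follow \cite[\S 7]{GKMR2}. The group $G$ is finite because $\lkd(V)=2$ \cite[Chapter 11]{I}, and $V'=V/G$ is a homology plane by \cite[Chapter III, Theorem 5.4]{Br}. The fixed locus of an element of prime order $\ell$ is smooth, and it is $\Z/\ell$-acyclic by Smith theory \cite[Chapter III]{Br}. If it contained a curve it would be isomorphic to $\A^1$, which Lemma \ref{one}~(b) forbids.

So only finitely many points have a nontrivial stabilizer. Each stabilizer acts on the tangent space as a small group, and is the local fundamental group of the image point. In particular $V\to V'$ is \'etale over $V'\setminus\Sing V'$, so that $\lkd(V'\setminus\Sing V')=2$. Counting points in the fibers gives
\[
1=\chi(V)=|G|\,\orb(V').
\]
As $G$ is nontrivial, $V'$ is singular. By Theorem 1 it has just one singular point $q$, and $G_q$ is cyclic. The displayed equality now reads $|G|=|G_q|$. Hence a single point $p$ lies over $q$, its stabilizer is $G$, and all other stabilizers are trivial. If $V$ is simply connected, so is $V\setminus\{p\}$, which is then the universal cover of $V'\setminus\{q\}$. This proves (1), (2) and (3). \hfill$\Box$

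\end{document}
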